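# Fokker–Planck Equations of Turbulent Systems in Large Dimensions: Cryptographic Hardness on the Plane and Almost Linear Cost on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines when the curse of dimensionality can be overcome for the Fokker–Planck equations of lattice systems with energy-conserving quadratic nonlinearity and nondegenerate noise. The task is to compute the joint probability density function (PDF) of all $N$ variables at a fixed time, with error measured in $L^1$. The answer depends on the dimension of the lattice. On the plane, we construct a single translation-invariant conditional Gaussian model with unit damping, fixed noise and Gaussian initial data. No polynomial-time algorithm computes its PDF even to error $0.99$, unless learning parity with noise can be solved in polynomial time. On the line, we prove unconditionally that every system in the class can be solved to error $\varepsilon$ by a deterministic algorithm in $N^{1+o(1)}\varepsilon^{-o(1)}$ operations. This requires no weak coupling, mixing, gradient structure or conditional Gaussianity, and it covers the stochastic Lorenz 96 model at any forcing.

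**Key words.** Fokker–Planck equation, curse of dimensionality, energy-conserving nonlinearity, tensor trains, learning parity with noise

## 1. Introduction

A statistical forecast of a turbulent system is a solution of its Fokker–Planck equation. The models used in geophysics and engineering combine damping, forcing, noise and a quadratic nonlinearity that conserves energy [19]. They have many variables, and their PDFs are far from Gaussian. Trajectories are cheap to simulate, but grids and kernel estimators for the joint PDF have a cost that is exponential in the number $N$ of variables.

Several approaches aim to remove this cost, including low-rank tensor methods [12, 23] and neural networks [6]. For systems with conditional Gaussian structure, Chen and Majda [9] proposed a Gaussian mixture built from a few sampled trajectories. They extended it to spatially extended models in [8]. Chen, Majda and Tong [10] proved that its mean integrated squared error (MISE) decays at a rate whose exponent does not depend on the number of unobserved variables. The constants in that bound do depend on the dimension. So the question behind these works is left open: can the full PDF be computed to a meaningful accuracy at a cost polynomial in $N$?

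This article answers the question for systems with local interactions at a fixed time.

Theorem 3.2 gives a negative answer on a two-dimensional lattice, under a standard cryptographic assumption. It applies to every algorithm and to every representation of the PDF that can be evaluated efficiently. The hard model is conditionally Gaussian and satisfies the controllability and stability conditions of [10]. Its coefficients, its noise level and the forecast time do not depend on $N$.

Theorem 3.4 gives a positive answer on a one-dimensional lattice, for the whole energy-conserving class. The cost is almost linear in $N$, so the exponent of $N$ is optimal. The cost also grows more slowly than any power of $1/\varepsilon$.

The closest earlier work on the negative side is by Applebaum, Ishai and Kushilevitz [2]. They encoded a random linear code into one step of a planar cellular automaton. Gheorghiu [15] used a related encoding for shallow quantum circuits. These constructions use exact gates. In a diffusion with fixed coefficients, a positive fraction of the outputs is corrupted and a positive fraction of the hidden variables is revealed. We therefore need a planar encoding that survives both kinds of failure. It is built by concatenation, as in fault-tolerant quantum computation [1, 7], using the bivariate polynomial sharing of [4]. The lower bounds in [11, 22] concern learning from samples, whereas here the equation and its initial condition are fully known.

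On the positive side, the closest work is the almost linear algorithm of Kuwahara, Alhambra and Anshu [17] for quantum spin chains. It relies on bounded interactions and finite local state spaces, and our setting has neither. We use the rank estimate of Arad, Kitaev, Landau and Vazirani [3], the local energy method of Fritz and Dobrushin [14], and an expansion into connected pieces in the spirit of [16]. Two steps are new. One is a weighting that makes the expansion converge in $L^1$ at any coupling strength. The other is a Hermite estimate in which energy conservation controls the quadratic drift.

Section 2 describes the systems and the computational task. Section 3 states the results, and Section 4 proves them from three propositions that are established in the appendix. Examples are given in Section 5 and conclusions in Section 6.

## 2. Review of the turbulent systems and the computational task

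### 2.1. Lattice systems with energy-conserving quadratic nonlinearity

Consider, for $u\in\mathbb R^N$,

$$
du=b(u)\,dt+\Sigma\,dW,\qquad b(u)=-\Lambda u+B(u,u)+F, \tag{2.1}
$$

where $u\cdot B(u,u)=0$ and $u\cdot\Lambda u\ge0$. The PDF $p_t$ solves

$$
\partial_tp_t=\mathcal Lp_t,\qquad \mathcal Lf=\tfrac12\sum_j\Sigma_{jj}^2\,\partial_j^2f-\nabla\cdot(bf),
$$

under the following assumption.

**Assumption 2.1** (lattice dimension $d$, bound $\Gamma$).

- The variables are attached to the sites of a $d$-dimensional discrete torus, with between $1$ and $\Gamma$ variables per site.
- The coefficients $\Lambda_{jk},B_{jkl},F_j$ are bounded by $\Gamma$. They vanish unless the sites of their indices are within distance $\Gamma$ of one another.
- The matrix $\Sigma$ is diagonal with entries in $[1/\Gamma,\Gamma]$.
- The coordinates of $u(0)$ are independent Gaussians with means in $[-\Gamma,\Gamma]$ and variances in $[1/\Gamma,\Gamma]$.

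The system is *conditionally Gaussian* if $u=(u_{\rm I},u_{\rm II})$ and the drift is affine in $u_{\rm II}$. Given the path of $u_{\rm I}$, the law of $u_{\rm II}(t)$ is then Gaussian, with a covariance $R_{\rm II}(t)$. The algorithm of [9] averages these conditional laws, and the bound in [10] involves $\mathbb E(\det R_{\rm II})^{-1/2}$.

### 2.2. Accuracy and representation of the PDF

We measure errors in $L^1$, which controls the probabilities of all events and does not depend on units. The MISE is unsuitable when $N$ grows. For example, the zero function has MISE $(4\pi)^{-N/2}$ as an estimate of the standard Gaussian.

For the lower bound, an approximation $\hat p$ may be given by any Boolean circuit. The circuit reads the coordinates of $u\in[-2^k,2^k]^N$ to $k$ binary places, for some $k$, and returns a rational number $\hat p(u)$. Outside this box $\hat p=0$. Up to rounding, this covers Gaussian mixtures, tensor trains, neural networks and normalizing flows.

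For the upper bound we use tensor trains [21]. The variables are grouped into cells $u_1,u_2,\dots$, and

$$
\hat p(u)=G_1(u_1)G_2(u_2)\cdots
$$

is a product of matrices, the first a row and the last a column. The largest matrix dimension is called the rank. The entries will be finite Hermite expansions.

## 3. Main theoretical results

### 3.1. A conditional Gaussian model on the plane whose PDF is hard to compute

Each site $s$ of a two-dimensional torus owns nine real modes $x_j$: four on its east edge, four on its north edge, and one *input* mode. Thus 17 modes touch $s$, namely the 16 on its four edges and its input mode. For $g\in\{0,1,2\}^{17}$, let $\langle g,x\rangle_s=\sum_j g_jx_j$, summed over these modes. The site also owns one complex mode $z_{s,g}$ for each $g$.

Let $\mathsf A$ be the diagonal matrix that multiplies edge modes by a constant $a$ and input modes by a constant $a'$. The model is

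$$
\begin{aligned}
dx_j&=-x_j\,dt+\sqrt2\,dW_j,\\
dz_{s,g}&=\big(-1+i\langle g,\mathsf Ax\rangle_s\big)z_{s,g}\,dt+\sqrt2\,dW_{s,g},
\end{aligned}\tag{3.1}
$$

where the $W_{s,g}$ are planar Brownian motions. The initial law is Gaussian with identity covariance. Its mean is $0$ for $x_j$ and $\mu_{s,g}\in\{0,R\}$ for $z_{s,g}$. An instance of the problem consists only of the size of the torus and the mean $\mu$.

The model describes damped oscillators whose frequencies are modulated by Ornstein–Uhlenbeck processes. It has the form (2.1) with $\Lambda=I$ and satisfies Assumption 2.1 with $d=2$. It is conditionally Gaussian with $u_{\rm I}=x$, $u_{\rm II}=z$ and $R_{\rm II}(t)=I$. Its invariant measure is the standard Gaussian.

The problem $\mathrm{LPN}(n,\rho)$, learning parity with noise in syndrome form, is as follows. Let $H'\in\mathbb F_2^{20n\times39n}$ be uniformly random. A test receives $(H',y)$, where one of two cases holds:

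- *planted:* $y=H'w'$, where $w'$ has independent Bernoulli$(\rho)$ entries;
- *null:* $y$ is uniform and independent of $H'$.

The *advantage* of the test is its acceptance probability in the planted case minus that in the null case.

**Assumption 3.1.** For each fixed $\rho\in(0,1/2)$, no randomized polynomial-time test has advantage $n^{-O(1)}$ for all large $n$.

This is the assumption of [5], restricted to a linear number of samples. The best known tests take time exponential in $n$.

**Theorem 3.2.** *There are absolute constants $a,a',R,\rho>0$ with the following property. Suppose a randomized algorithm runs in time $t(N)$ on every instance of (3.1) and, with probability at least $1/2$, returns a circuit $\hat p$ such that*

$$
\|\hat p\|_1\le2,\qquad \int\min(\hat p_+,p_1)\,du\ge\gamma(N). \tag{3.2}
$$

*Then $\mathrm{LPN}(n,\rho)$ has a test with advantage at least $\gamma(N)/4-n^{-\omega(1)}$ and running time polynomial in $t(N)$, $N$ and $1/\gamma(N)$, where $N=n^2(\log n)^{O(1)}$.*

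*In particular, under Assumption 3.1 and for any $c>0$, no polynomial-time algorithm achieves $\|\hat p-p_1\|_1\le1-N^{-c}$. Nor can one return a probability density with $\|\hat p-p_1\|_1\le2-N^{-c}$.*

Both thresholds are essentially the trivial ones, since the zero function has error $1$ and every density has error at most $2$. Yet exact samples from $p_1$ cost only $O(N)$ operations, by (4.1) below.

**Corollary 3.3.** *Consider the task of achieving $L^1$ error $0.99$.*

1. *Under Assumption 3.1, it has no polynomial-time solution in any lattice dimension $d\ge2$.*
2. *Suppose constant advantage in $\mathrm{LPN}(n,\rho)$ requires time $2^{\Omega(n)}$. Then (3.1) requires time $\exp(\sqrt N/(\log N)^{O(1)})$. Moreover, polynomial time is impossible even for conditional Gaussian systems (2.1) with $\dim u_{\rm I}\le(\log N)^3$.*
3. *Suppose Assumption 3.1 also holds for tests that receive polynomially many bits of advice depending on $H'$. Then some instances of (3.1) admit no approximating circuits of polynomial size.*

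These statements do not contradict [10], which bounds the MISE for a fixed system. They show that conditional Gaussianity, controllability and stability are not enough to remove the curse of dimensionality.

### 3.2. Almost linear cost on the line

**Theorem 3.4.** *Let Assumption 2.1 hold with $d=1$. Let $T>0$, $0<\varepsilon<1$ and $\lambda=2+\log(N/\varepsilon)$. There is a deterministic algorithm that computes a tensor train $\hat p$ with*

$$
\|\hat p-p_T\|_1\le\varepsilon,\qquad \operatorname{rank}\hat p\le\exp\big(C\lambda^{7/8}\log\lambda\big),
$$

*using at most*

$$
N\exp\big(C\lambda^{7/8}\log\lambda\big)=N^{1+o(1)}\varepsilon^{-o(1)}
$$

*operations. The constant $C$ depends only on $\Gamma$ and $T$.*

Operations are counted in exact real arithmetic with elementary functions. Point values, marginal PDFs and integrals over boxes are obtained from $\hat p$ by multiplying its matrices or their integrals. For example, an extreme event $\{\max_ju_j(T)>h\}$ of probability at least $q$ is computed to fixed relative accuracy at cost $N^{1+o(1)}q^{-o(1)}$. Direct Monte Carlo simulation needs about $1/q$ trajectories for an event of probability $q$.

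## 4. Proofs

### 4.1. The lower bound on the plane

A *labelling* assigns a bit to every real mode of (3.1). Given subspaces $C_s\subset\mathbb F_2^{17}$, a labelling is *valid at* $s$ if its 17 bits at $s$ belong to $C_s$. The next proposition expresses an arbitrary linear system through such local constraints, in a way that tolerates randomly placed faulty sites. It is proved in Appendix A.

**Proposition 4.1.** *There is an absolute constant $\delta_0>0$ such that, for each large $n$, one can construct*

- *a torus of side $n(\log n)^{O(1)}$ with $40n$ marked sites, called terminals;*
- *a family of sets of sites, called sparse, that is closed under taking subsets;*
- *for each sparse $S$, a set $D(S)$ of exactly $n$ terminals;*
- *for each $H\in\mathbb F_2^{20n\times40n}$, subspaces $C_s$.*

*Only the subspaces depend on $H$. The torus, the subspaces, sparseness of $S$ and $D(S)$ are computable in polynomial time, and the following hold.*

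(a) *A random set that contains the sites independently, each with probability at most $\delta_0$, is sparse with probability $1-n^{-\omega(1)}$.*

(b) *Let $S$ be sparse, $Hv=0$, and $v=0$ on $D(S)$. Then some labelling is valid everywhere, has inputs $v$ at the terminals and $0$ elsewhere, and vanishes on all edges that meet $S$.*

(c) *Let $S,S'$ be sparse. If a labelling is valid outside $S\cup S'$, then its terminal inputs lie within Hamming distance $2n$ of $\ker H$.*

**Proof of Theorem 3.2.** Given $H$, call $(s,g)$ *active* if $g$ is twice a unit vector, or if $g\in\{0,1\}^{17}$ is orthogonal to $C_s$ modulo 2. Set $\mu_{s,g}=R$ for active pairs and $\mu_{s,g}=0$ otherwise. Let $p^H$ be the resulting PDF at time $1$.

*Step 1: the solution.* Each $x_j$ is a stationary Ornstein–Uhlenbeck process. Hence $\int_0^1x_j\,dt$ equals $\alpha x_j(1)$, with $\alpha=1-e^{-1}$, plus an independent centered Gaussian of variance $2e^{-1}-\alpha^2>0$. Solving the linear equation for $z$ shows that $u(1)$ has the law of $(X,Z)$, where

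$$
Z_{s,g}=e^{-1}\mu_{s,g}\exp\big(i\langle g,\alpha\mathsf AX+\xi\rangle_s\big)+\eta_{s,g}. \tag{4.1}
$$

Here $X$ and $\eta$ are standard Gaussian. The $\xi_j$ are centered Gaussians with standard deviation proportional to $a$ on edges and to $a'$ on inputs. All these variables are independent.

Regard $v\in\mathbb F_2^{40n}$ as a $0/1$ vector supported on the input modes of the terminals. Let $P_v$ multiply each $z_{s,g}$ by $(-1)^{\langle g,v\rangle_s}$. These maps preserve Lebesgue measure and satisfy $P_vP_{v'}=P_{v+v'}$. In (4.1), applying $P_v$ replaces $\xi$ by $\xi+\pi v$ and changes some signs in $\eta$.

*Step 2: most of the maps $P_v$ move $p^H$ away from its typical set.* Given $(\xi,\eta)$, call a site *faulty* if it has some $|\eta_{s,g}|\ge R/(10e)$, or if its input mode has $|\xi_j|\ge\pi/4$. Let $\mathcal T$ be the open set of points that have a representation (4.1) with a sparse set of faulty sites. Fix $R$ large and $a'$ small, so that each site is faulty with probability at most $\delta_0$. By (a),

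$$
p^H(\mathcal T)=1-n^{-\omega(1)}. \tag{4.2}
$$

Suppose $u$ and $P_vu$ both lie in $\mathcal T$, with phases $\xi,\xi'$ and faulty sets $S,S'$. Put $\zeta=\xi+\pi v-\xi'$. For active $(s,g)$ with $s\notin S\cup S'$, comparing the two representations of $P_vu$ gives $|e^{i\langle g,\zeta\rangle_s}-1|<1/5$. Therefore

$$
\operatorname{dist}\big(\langle g,\zeta\rangle_s,\,2\pi\mathbb Z\big)<\pi/10 .
$$

Let $c_j$ be an integer nearest to $\zeta_j/\pi$. Taking $g$ to be twice a unit vector gives $|\zeta_j-\pi c_j|<\pi/20$ for the 17 modes at $s$. For an active binary $g$, the number $\pi\langle g,c\rangle_s$ is then within $\pi/10+17\pi/20<\pi$ of $2\pi\mathbb Z$, so $\langle g,c\rangle_s$ is even. Thus $c\bmod2$ is valid outside $S\cup S'$.

At a terminal outside $S\cup S'$ we have $|\zeta_j-\pi v_j|<\pi/2$, so $c_j=v_j$. At the other terminals we may reset the input to $v_j$ without affecting validity outside $S\cup S'$. By (c), $v$ lies within distance $2n$ of $\ker H$.

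At most $2^{12n}$ vectors in $\mathbb F_2^{40n}$ have weight at most $2n$, because the binary entropy of $1/20$ is below $0.3$. If $H$ has full rank, the $2n$-neighborhood of $\ker H$ therefore has density at most $2^{-8n}$. For every $u$, the set $\{v:P_vu\in\mathcal T\}$ lies in a translate of this neighborhood. So for uniform $v$,

$$
\mathbb P_v(P_vu\in\mathcal T)\le2^{-8n}\qquad\text{for all }u. \tag{4.3}
$$

*Step 3: a sample can be generated from a syndrome.* Only $\xi\bmod2\pi$ enters (4.1). Fix $a$ so large that, on edge modes, the density of $\xi_j\bmod2\pi$ is at least $(1-\delta_0/8)/(2\pi)$. Then $\xi_j$ may be generated as follows. With probability $1-\delta_0/8$ it is uniform. Otherwise it is drawn from the remaining density, and we call the mode *exposed*. A similar splitting is used for noisy leakage in [13].

Let $E$ be the set of exposed modes, and let $S$ be the set of sites that own one. By (a), $S$ is sparse with probability $1-n^{-\omega(1)}$.

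On input modes, $\xi_j\bmod2\pi$ has a positive continuous density $\varphi$. Fix $\rho$ so small that

$$
\varphi_0=\frac{(1-\rho)\varphi-\rho\,\varphi(\cdot+\pi)}{1-2\rho}\ge0 .
$$

Then $\varphi=(1-\rho)\varphi_0+\rho\,\varphi_0(\cdot+\pi)$. At the terminals we may therefore write $\xi_j=\xi^0_j+\pi w_j$, where $\xi_j^0\sim\varphi_0$ and the $w_j$ are independent Bernoulli$(\rho)$ bits.

Let $Q_{E,w}$ be the law of (4.1) given $E$ and $w$. Its average is $p^H$, and $P_v$ maps $Q_{E,w}$ to $Q_{E,w+v}$. We claim that for sparse $S$,

$$
Q_{E,w+v}=Q_{E,w}\qquad\text{if }Hv=0\text{ and }v=0\text{ on }D(S). \tag{4.4}
$$

To see this, add $\pi$ times the labelling from (b) to $\xi$. No active phase changes modulo $2\pi$, so $(X,Z)$ is unchanged. Only unexposed edge modes are shifted, and their uniform law is preserved. At the terminals, $w$ becomes $w+v$. This proves (4.4).

*Step 4: the test.* We may assume $\gamma\ge2^{-n}$. On input $(H',y)$, do the following.

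1. Draw $E$. Reject if $S$ is not sparse or $H'$ does not have full rank. Put $D=D(S)$.
2. Form $H$ by placing the columns of $H'$ outside $D$ and independent uniform columns on $D$.
3. Draw the entries of $w$ on $D$ as Bernoulli$(\rho)$ bits. Outside $D$, let $w$ be a uniformly random solution of the linear system with matrix $H'$ and right side $y$. Draw $u\sim Q_{E,w}$.
4. Run the algorithm on the instance defined by $H$, and put $f=\hat p_+$.
5. Draw $k=\lceil8/\gamma\rceil$ independent uniform vectors $v_1,\dots,v_k$ that vanish on $D$. Accept if $f(u)>f(P_{v_j}u)$ for all $j$.

The continuous variables used here are independent and have fixed explicit densities. The digits read by the circuit can thus be generated within the stated time, up to total variation error $2^{-n}$.

In the null case, $w$ is uniform outside $D$. Given $H$, $E$ and $f$, the law of $u$ is then invariant under every $P_v$ with $v=0$ on $D$. So $u,P_{v_1}u,\dots,P_{v_k}u$ are exchangeable, and the test accepts with probability at most $1/(k+1)\le\gamma/8$.

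In the planted case, (4.4) lets us replace the random solution by the true vector $w'$ without changing the law of $u$. Also, $H$ is uniform and independent of $E$. So, up to an event of probability $n^{-\omega(1)}$, the matrix $H$ has full rank and, given $H$, the point $u$ has law $p=p^H$ and is independent of $f$.

Suppose (3.2) holds, and let $U=\{f\ge\gamma p/4\}$. Then $\gamma\le p(U)+\gamma/4$, so $p(U)\ge3\gamma/4$. Given everything else, the law of $v_j$ is at most $2^n$ times the uniform law on $\mathbb F_2^{40n}$. Markov's inequality, a change of variables and (4.3) give

$$
\begin{aligned}
\mathbb P\big(u\in U\cap\mathcal T,\ f(P_{v_j}u)\ge f(u)\big)
&\le2^n\,\frac4\gamma\,\mathbb E_v\int_{\mathcal T}f(P_vu)\,du\\
&=2^n\,\frac4\gamma\int f(u)\,\mathbb P_v(P_vu\in\mathcal T)\,du\le\frac8\gamma\,2^{-7n}.
\end{aligned}
$$

Sum over $j$ and use (4.2). Since (3.2) holds with probability at least $1/2$, the test accepts with probability at least $3\gamma/8-n^{-\omega(1)}$. This gives the claimed advantage.

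Finally, (3.2) holds whenever $\|\hat p-p_1\|_1\le1-\gamma$. It also holds whenever $\hat p$ is a density with $\|\hat p-p_1\|_1\le2-2\gamma$. ∎

**Proof of Corollary 3.3.** The proof above is unchanged if we append independent variables with a standard Gaussian law, on which $P_v$ acts trivially.

For part 1, append uncoupled copies of the planar model with $\mu=0$.

The first claim of part 2 follows from $N=n^2(\log n)^{O(1)}$. For the second, append uncoupled Ornstein–Uhlenbeck variables to $u_{\rm II}$ until $N=\lceil\exp(n^{3/4})\rceil$. Then $\dim u_{\rm I}\le(\log N)^3$ for large $n$, and any polynomial in $N$ is $2^{o(n)}$.

For part 3, suppose that small circuits exist for all instances. By averaging, fix $E$ and the columns on $D$ without lowering the advantage. The circuit then depends only on $H'$ and can serve as the advice. ∎

### 4.2. The algorithm on the line

Here and in Appendices B and C, constants depend only on $\Gamma$ and $T$.

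Fold the ring into a chain by merging sites $j$ and $-j$. Group consecutive sites into cells of bounded size, each with at least $2\Gamma$ sites. Assign each term $u_ku_l\partial_j$, $u_k\partial_j$ or $\partial_j$ of the drift to a cell if all its indices lie in that cell. Otherwise assign it to the bond between the two adjacent cells that it meets. This gives

$$
b=\sum_ib_i+\sum_i\beta_i ,
$$

where $b_i$ belongs to cell $i$ and $\beta_i$ to the bond $(i,i+1)$. Different $\beta_i$ involve disjoint sets of variables. The cubic form $u\cdot B(u,u)$ splits by the same rule, so the quadratic part of each $b_i$ and each $\beta_i$ conserves energy separately.

For an interval $I$ of cells, keeping only the terms inside $I$ gives another system of the form (2.1). Let $p_I$ be its PDF at time $T$. For $0<\delta\le1$, define

$$
\psi_I=\sum_{\pi}(-\delta)^{|\pi|-1}\bigotimes_{I'\in\pi}p_{I'}, \tag{4.5}
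$$

where $\pi$ runs over the partitions of $I$ into intervals. The inverse relation is

$$
p_I=\sum_{\pi}\delta^{|\pi|-1}\bigotimes_{I'\in\pi}\psi_{I'}. \tag{4.6}
$$

Indeed, after (4.5) is substituted into (4.6), a partition with $k$ cuts has total coefficient $(\delta-\delta)^k$. The usual cluster expansion corresponds to $\delta=1$. Taking $\delta$ small gives convergence at any coupling strength.

**Proposition 4.2.** *There is $\delta\in(0,1]$ such that $\|\psi_I\|_1\le(1-\delta/4)^{|I|-1}$ for every interval $I$.*

**Proposition 4.3.** *Let $m\ge2$ and $|I|\le m$. A tensor train $\hat p_I$ with $\|\hat p_I-p_I\|_1\le e^{-2m}$ can be computed with rank and cost at most $\exp(Cm^{7/8}\log m)$.*

These propositions are proved in Appendices B and C.

**Proof of Theorem 3.4.** For $|I|\le m$, define $\hat\psi_I$ by (4.5) with $\hat p_{I'}$ in place of $p_{I'}$. For $m\ge10$,

$$
\|\hat\psi_I-\psi_I\|_1\le2^m\big((1+e^{-2m})^m-1\big)\le e^{-m}.
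$$

Set $\hat\psi_I=0$ for $|I|>m$. Define $\hat p$ by (4.6) on the whole chain, with $\hat\psi$ in place of $\psi$.

Write $\hat\psi_I=\psi_I+\epsilon_I$ and expand. Fix the disjoint intervals that carry a factor $\epsilon_I$, and sum over the partitions of the gaps between them. By (4.6), each gap contributes a probability density, and the remaining power of $\delta$ is at most $1$. Hence

$$
\|\hat p-p_T\|_1\le\prod_I\big(1+\|\epsilon_I\|_1\big)-1 .
$$

By Proposition 4.2,

$$
\sum_I\|\epsilon_I\|_1\le N\big(me^{-m}+4\delta^{-1}(1-\delta/4)^m\big).
$$

This is at most $\varepsilon/2$ for $m=\lceil C\lambda\rceil$, and then $\|\hat p-p_T\|_1\le e^{\varepsilon/2}-1\le\varepsilon$.

Suppose that tensor trains of rank at most $r$ are given on all intervals of length at most $m$. A sum over partitions such as (4.5) or (4.6) is then an explicit tensor train of rank at most $1+m^2r$. Its index at a bond records either that the bond is cut, or the interval containing the bond together with that interval's own index. Applying this construction twice to the at most $Nm$ outputs of Proposition 4.3 gives the stated rank and cost. ∎

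## 5. Examples

The stochastic Lorenz 96 model [18] is

$$
du_j=\big[(u_{j+1}-u_{j-2})u_{j-1}-u_j+F\big]dt+\sigma\,dW_j,\qquad j\in\mathbb Z/N\mathbb Z .
$$

With independent Gaussian initial data, it satisfies Assumption 2.1 with $d=1$ for every $F$ and every $\sigma>0$. Theorem 3.4 therefore applies in the chaotic regime. It also applies to the two-layer version with noise in both layers and a fixed number of fast variables per slow variable.

The model (3.1) illustrates both theorems. On a periodic strip of fixed width it is a one-dimensional lattice system, and its PDF is computable at almost linear cost. On a square torus, the same local equations are hard.

## 6. Discussion and Conclusions

For energy-conserving systems with local interactions, the lattice dimension decides whether the joint PDF at a fixed time can be computed efficiently. On the line it always can. In two or more dimensions, Assumption 3.1 excludes any general polynomial-time method, even for stable and controllable conditional Gaussian systems. A complexity assumption is unavoidable at present. The density of (4.1) is computable in polynomial space, so an unconditional lower bound would separate P from PSPACE.

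The hard model is constructed for the purpose and has a very large, though fixed, number of modes per site. The theorem does not say that a particular fluid model is hard, or that low-dimensional marginals are hard. The constant in Theorem 3.4 grows rapidly with $T$, so the algorithm is an asymptotic result and has not been tested numerically. The complexity of the equilibrium PDF is not addressed in either dimension.

## Appendix

Appendix A proves Proposition 4.1. Appendix B proves a local energy estimate and Proposition 4.2. Appendix C proves Proposition 4.3.

## A. Fault-tolerant planar constraints

Let $\mathbb F=\mathbb F_{16}$. A *network* is a torus with a symbol of $\mathbb F$ on each edge and an input symbol at each terminal. Each site has an $\mathbb F$-linear constraint on its symbols. Sites that are not terminals are called *ordinary*. For a set $S$ of sites, define two sets of input vectors:

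- $\mathcal C^+(S)$ consists of those that extend to a labelling valid outside $S$;
- $\mathcal C^-(S)$ consists of those that extend to a labelling valid everywhere, all of whose symbols at sites of $S$ vanish.

**Wires.** Linear equations are imposed through edge-disjoint lattice paths, called wires. A *symbol wire* is constrained to carry a constant label. A *check wire* starts and ends with label $0$. At one meeting point with each symbol wire in its equation, its label increases by the coefficient times the symbol. Elsewhere its label is constant. Edges on no wire are unconstrained.

The initial network has side $50n$. It has $40n$ vertical symbol wires that start at the terminals and carry their inputs. They are crossed by $20n$ horizontal check wires, one for each row of $H$. For a set $D$ of terminals,

$$
\begin{aligned}
\mathcal C_0^-(D)&=\{v:\ Hv=0,\ v|_D=0\},\\
\mathcal C_0^+(D)&=\{v:\ v\text{ agrees outside }D\text{ with an element of }\ker H\}.
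\end{aligned}\tag{A.1}
$$

We refine a network by replacing each site with an $\ell\times\ell$ tile. For a set $S$ of fine sites, let $\Phi_jS$ consist of the ordinary coarse sites whose tile contains at least $j$ points of $S$, together with the terminals whose tile meets $S$.

**Lemma A.1.** *There is an absolute constant $\ell$ such that every network has an explicit refinement with*

$$
\mathcal C^-_{\rm coarse}(\Phi_3S)\subset\mathcal C^-_{\rm fine}(S),\qquad
\mathcal C^+_{\rm fine}(S)\subset\mathcal C^+_{\rm coarse}(\Phi_3S)
$$

*for all $S$. The refinement has exactly one terminal, at a fixed position, in the tile of each coarse terminal, and no others.*

*Proof.* Fix distinct nonzero $t_1,\dots,t_9\in\mathbb F$. All polynomials below have degree at most $4$ in each variable.

Replace the symbol on each coarse edge $xy$ by a $9\times9$ array $A^{xy}_{ij}=A^{yx}_{ji}$. Replace each ordinary site $x$ by nine *copies* $x_i$. The copy $x_i$ requires two things. For each neighbor $y$, the row $(A^{xy}_{ij})_j$ must list the values of a polynomial at $t_1,\dots,t_9$. The values of these four polynomials at $0$ must satisfy the constraint of $x$.

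A terminal has a single copy. It requires each of its four arrays to list the values of a bivariate polynomial at the points $(t_i,t_j)$. The four values at $(0,0)$, together with the input, must satisfy its original constraint.

Now impose these constraints with wires. Each tile has 324 symbol wires that begin on edges leading to the neighboring tiles, 81 on each side. One more symbol wire begins at a fixed interior site and carries the input, if there is one. At most 325 check wires are needed. For a large enough absolute $\ell$, the wires can be drawn so that every check wire meets every symbol wire and at most two wires visit any site.

Each wire in a tile belongs to exactly one copy. Call a copy *faulty* if one of its wires visits $S$. If $x\notin\Phi_3S$, then $x$ has at most four faulty copies when it is ordinary, and none when it is a terminal.

For the first inclusion, let $c$ be a valid coarse labelling that vanishes at $\Phi_3S$. For ordinary $x\notin\Phi_3S$, choose a polynomial $g_x$ with $g_x(0)=1$ and $g_x(t_i)=0$ for each faulty copy $x_i$. For all other $x$, put $g_x=1$. Set

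$$
A^{xy}_{ij}=c_{xy}\,g_x(t_i)\,g_y(t_j).
$$

The row polynomials at $x_i$ take the values $g_x(t_i)c_{xy}$ at $0$, and the bivariate polynomials take the values $c_{xy}$ at $(0,0)$. So the constraints of all copies hold. Every symbol of a faulty copy is zero. Extend the labelling along the wires, and put $0$ on unused edges. The wires of faulty copies carry only zeros, so the labelling vanishes at $S$.

For the second inclusion, take a fine labelling that is valid outside $S$, and read the arrays from the edges between tiles. The constraint of every nonfaulty copy holds. For each $x$, choose interpolation weights $\lambda^x_i$ such that $\sum_i\lambda_i^xg(t_i)=g(0)$ for all polynomials $g$. If $x\notin\Phi_3S$ is ordinary, choose them supported on five nonfaulty copies. Put

$$
c_{xy}=\sum_{i,j}\lambda^x_i\lambda^y_jA^{xy}_{ij}.
$$

For a nonfaulty copy $x_i$, the four sums $\sum_j\lambda_j^yA_{ij}^{xy}$ are the values of its row polynomials at $0$. They satisfy the constraint of $x$, and by linearity so does $c$. At a terminal outside $\Phi_3S$, the label $c_{xy}$ is the value of the bivariate polynomial at $(0,0)$. Thus $c$ is valid outside $\Phi_3S$. ∎

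**Proof of Proposition 4.1.** Refine the initial network $k=\lceil2\log_2\log_2n\rceil$ times. The side becomes $50n\ell^k=n(\log n)^{O(1)}$. Identify edge symbols with four bits, restrict terminal inputs to $\mathbb F_2\subset\mathbb F$, and give each ordinary site an unconstrained input bit. This defines the subspaces $C_s$.

Call $S$ sparse if $\Phi_2^kS$ consists only of terminals, at most $n$ in number. Let $D(S)$ be this set, enlarged to size $n$ by a fixed rule.

The maps $\Phi_j$ are monotone, and $\Phi_3(S\cup S')\subset\Phi_2S\cup\Phi_2S'$. Therefore

$$
\Phi_3^k(S\cup S')\subset\Phi_2^kS\cup\Phi_2^kS' .
$$

Now (b) and (c) follow from Lemma A.1 and (A.1). In (c), apply an $\mathbb F_2$-linear projection $\mathbb F\to\mathbb F_2$ to each coordinate to obtain a binary element of $\ker H$.

For (a), take $\delta_0=\ell^{-4}/100$. Distinct sites at one level belong to $\Phi_2^iS$ independently, because they depend on disjoint sets of fine sites. By induction, an ordinary site belongs to $\Phi_2^iS$ with probability at most $\ell^{-4}100^{-2^i}$. For $i=k$ this is $n^{-\omega(1)}$, and a union bound covers all ordinary sites.

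A terminal belongs to $\Phi_2^kS$ with probability at most

$$
\delta_0+\ell^{-2}\sum_{i\ge0}100^{-2^i}\le1/80 .
$$

By Chernoff's bound, more than $n$ of the $40n$ terminals do so with probability at most $e^{-n/6}$. ∎

## B. Local energy and decay of the connected parts

We need an energy estimate that remains true when bonds are switched off. On an interval of cells, consider the system with drift $\sum_i b_i+\sum_i\chi_i(t)\beta_i$, where the $\chi_i$ are predictable and take values in $\{0,1\}$. The total energy estimate shows that it does not explode. Put

$$
\mathcal H(i,r)=\sup_{t\le T}\sum_{|j-i|\le r}|u_j(t)|^2 .
$$

**Lemma B.1.** *There is a constant $E_*$, independent of the interval and of $\chi$, such that every set $S$ of cells satisfies*

$$
\mathbb P\big(\mathcal H(i,1)>E_*\text{ for all }i\in S\big)\le64^{-|S|}.
$$

*Proof.* For dyadic $r\ge1$, let

$$
\phi_j=\min\big(1,(2-|j-i|/r)_+\big),\qquad \mathcal E=\sum_j\phi_j|u_j|^2 .
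$$

Apply Itô's formula. By energy conservation, cubic terms appear only with a factor $|\phi_j-\phi_{j+1}|\le1/r$. So

$$
d\mathcal E\le d\mathcal M+C\big(r+\mathcal E+r^{-1}\mathcal H(i,2r)^{3/2}\big)dt,\qquad d\langle\mathcal M\rangle\le C\mathcal E\,dt ,
$$

for a local martingale $\mathcal M$. Put

$$
G(i,r)=\mathcal E(0)+\sup_{t\le T}\Big(\mathcal M_t-\int_0^t\mathcal E\Big).
$$

Gronwall's inequality gives

$$
\mathcal H(i,r)\le C_1\big(G(i,r)+r+r^{-1}\mathcal H(i,2r)^{3/2}\big). \tag{B.1}
$$

Let $A\ge1$, and let $r_0\ge216\,C_1^3A$ be dyadic. Suppose $G(i,r)\le Ar$ for all dyadic $r\ge r_0$. Then $\mathcal H(i,r)\le3C_1Ar$ for all such $r$. Indeed, this holds for large $r$ because the system is finite, and (B.1) carries it from $2r$ to $r$. Take $E_*=3C_1Ar_0$. Then $\mathcal H(i,1)>E_*$ forces $G(i,r)>Ar$ for some dyadic $r$.

Consider disjoint windows $[i_k-2r_k,i_k+2r_k]$. Their martingales are orthogonal. For a small constant $c$, the product of the processes $\exp\big(c\mathcal M_k-c\int\mathcal E_k\big)$ is a supermartingale, even if each factor is stopped at its own time. Stop the $k$th factor when $\mathcal M_k-\int\mathcal E_k$ is first at least $Ar_k-\mathcal E_k(0)$. Since the initial coordinates are independent Gaussians,

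$$
\mathbb P\big(G(i_k,r_k)>Ar_k\text{ for all }k\big)\le\prod_ke^{-cAr_k}\,\mathbb Ee^{c\mathcal E_k(0)}\le e^{-A'\sum_kr_k},
$$

where $A'=cA-C$.

On the event in the lemma, every $i\in S$ is the center of a window with $G>Ar$. Vitali's covering lemma selects disjoint ones whose triples cover $S$, so that $\sum_kr_k\ge|S|/13$. A union bound over the selected families bounds the probability by

$$
e^{-A'|S|/26}\Big(1+\sum_{r\ge1}e^{-A'r/2}\Big)^{|S|}.
$$

This is at most $64^{-|S|}$ for large $A$. ∎

**Proof of Proposition 4.2.** Let $\mathbb P$ be the path law on $I$ with all $k=|I|-1$ bonds switched on. Define

$$
Z_i(t)=\exp\Big(-\int_0^t\Sigma^{-1}\beta_i\cdot dW-\tfrac12\int_0^t|\Sigma^{-1}\beta_i|^2\Big).
$$

Different $Z_i$ involve disjoint coordinates of $W$. By Girsanov's theorem, weighting by a product of the $Z_i$ switches off the corresponding bonds. If a factor is stopped, its bond is off until the stopping time. These products are true martingales because the switched systems do not explode.

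Thus $\psi_I$ is the time-$T$ marginal of the signed measure $\prod_i(1-\delta Z_i(T))\,d\mathbb P$, and

$$
\|\psi_I\|_1\le\mathbb E\prod_i|1-\delta Z_i(T)| .
$$

Let $\tilde Z_i$ be $Z_i$ stopped when $|u_i|^2+|u_{i+1}|^2$ first exceeds $E_*$. The quadratic variation $q_i(t)$ of $\log\tilde Z_i$ is bounded on $[0,T]$ by a constant $Q$. Take $\delta=e^{-Q}$. At time $T$,

$$
|1-\delta Z_i|\le|1-\delta\tilde Z_i|+\delta(Z_i+\tilde Z_i)\,\mathbf 1_{\{\mathcal H(i,1)>E_*\}}.
$$

Expand the product. Each set $S$ of bonds contributes $2^{|S|}$ terms of the form

$$
\delta^{|S|}\,\mathbb E'\Big[\prod_{i\in S}\mathbf 1_{\{\mathcal H(i,1)>E_*\}}\prod_{i\notin S}|1-\delta\tilde Z_i(T)|\Big], \tag{B.2}
$$

where $\mathbb E'$ refers to a system in which only the bonds of $S$ are switched.

Under this law, the processes

$$
Y_i=1-2\delta\tilde Z_i+\delta^2e^{Q-q_i}\tilde Z_i^2,\qquad i\notin S,
$$

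are orthogonal local martingales. They satisfy $Y_i\ge(1-\delta\tilde Z_i)^2$ and $Y_i(0)=1-\delta$. Their product is therefore a nonnegative supermartingale. By Cauchy–Schwarz and Lemma B.1, (B.2) is at most $(\delta/8)^{|S|}(1-\delta)^{(k-|S|)/2}$. Summing gives

$$
\|\psi_I\|_1\le\big(\sqrt{1-\delta}+\delta/4\big)^k\le(1-\delta/4)^k. \qquad ∎
$$

## C. Exponential accuracy on a short interval at subexponential cost

**Proof of Proposition 4.3.** Let $x\in\mathbb R^\nu$ be the variables of $I$, so that $\nu\le Cm$. Let $p_0$, $b$ and $\mathcal L$ refer to the system on $I$. Unmarked norms are $L^2$ norms. Set

$$
M=Am,\quad s^2=M^{-1/4},\quad J=\lceil M^{5/4}\rceil,\quad K=12J,\quad\theta=cs^2,\quad\kappa=\sqrt{\nu M}.
$$

We first fix $c$ small and then $A$ large. In Steps 1–4, constants $C$ depend on neither. Note that $\nu\le\kappa\le CM/\sqrt A$.

*Step 1: Hermite estimates.* The operator $\mathcal N=\frac12(s^{-2}|x|^2-s^2\Delta-\nu)$ has the Hermite functions of scale $s$ as eigenfunctions, with the total degree as eigenvalue. Let $V_k$ be the span of those of degree at most $k$, and let $\Pi_k$ be the orthogonal projection onto $V_k$. Both $x_j$ and $\partial_j$ change the degree by one. For $g\in V_k$,

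$$
s^{-2}\big\||x|g\big\|^2+s^2\|\nabla g\|^2\le(2k+\nu)\|g\|^2. \tag{C.1}
$$

So on $V_{K+3}$, a factor $|x|$ costs at most $CM^{1/2}$ and a gradient at most $CM^{3/4}$. Locality of the coefficients gives

$$
|b|\le C(\nu+|x|^2),\qquad\|\nabla b\|_{\rm op}\le C(1+|x|),\qquad|\nabla\cdot b|\le C(\nu+\sqrt\nu\,|x|).
$$

Write $\mathcal L=\mathcal D+\mathcal A-\frac12\nabla\cdot b$. Here $\mathcal D$ is the diffusion, and $\mathcal A=-b\cdot\nabla-\frac12\nabla\cdot b$ is antisymmetric. On $V_K$, the operators $\mathcal A$ and $\mathcal L$ have norm at most $CM^{7/4}$. Multiplication by $\nabla\cdot b$ has norm at most $C\kappa$.

We also need the bound

$$
\|g\|_1\le\exp\big(C\sqrt{\nu s^2k}\big)\|g\|\qquad(g\in V_k,\ k\ge J). \tag{C.2}
$$

Iterating (C.1) gives $\||x|^{2j}g\|\le(4s^2)^j(k+1)\cdots(k+j)\|g\|$. With $\tau=\nu/(8s^2k)$, it follows that

$$
\|e^{\tau|x|^2}g\|\le(1-4\tau s^2)^{-k-1}\|g\|\le e^{2\nu}\|g\|.
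$$

Now (C.2) follows from Cauchy–Schwarz, because $\|e^{-\tau|x|^2}\|=(4\pi s^2k/\nu)^{\nu/4}$ and $s^2k\ge\nu$.

*Step 2: a weighted energy estimate.* We claim that for small $c\ge0$ and real $g\in V_K$,

$$
\langle g,e^{\theta\mathcal N}\mathcal Le^{-\theta\mathcal N}g\rangle\le C(c^2M+\kappa)\|g\|^2. \tag{C.3}
$$

Conjugation sends $\partial_j$ to $\cosh\theta\,\partial_j-s^{-2}\sinh\theta\,x_j$. The diffusion therefore contributes

$$
\tfrac12\sum_j\Sigma_{jj}^2\Big(-\cosh^2\theta\,\|\partial_jg\|^2+s^{-4}\sinh^2\theta\,\|x_jg\|^2\Big)
\le-C^{-1}\|\nabla g\|^2+Cc^2M\|g\|^2 .
$$

Next write $\mathcal A=\sum_{|r|\le3}\mathcal A_r$, where $\mathcal A_r$ changes the degree by $r$. Each $\mathcal A_r$ is a Fourier coefficient of $t\mapsto e^{it\mathcal N}\mathcal Ae^{-it\mathcal N}$, so its norm on $V_K$ is at most $CM^{7/4}$. Conjugation multiplies it by $e^{r\theta}$. Since $\mathcal A_r^*=-\mathcal A_{-r}$, the contribution of $\mathcal A$ is

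$$
\sum_r\sinh(r\theta)\langle g,\mathcal A_rg\rangle=\theta\langle g,[\mathcal N,\mathcal A]g\rangle+O(c^3M)\|g\|^2 .
$$

Integrating by parts, and using that $\nabla\cdot b$ is affine, we find

$$
\langle g,[\mathcal N,\mathcal A]g\rangle=s^{-2}\int(x\cdot b)\,g^2-s^2\int\nabla g\cdot(\nabla b)\nabla g .
$$

Energy conservation and $x\cdot\Lambda x\ge0$ give $x\cdot b\le x\cdot F\le C\sqrt\nu\,|x|$. After multiplication by $\theta$, the first term is thus at most $Cc\kappa\|g\|^2$. The second is at most

$$
Ccs^4M^{1/2}\|\nabla g\|^2=Cc\|\nabla g\|^2,
$$

which the diffusion absorbs for small $c$. Finally, the same decomposition by degree bounds the contribution of $\nabla\cdot b$ by $C\kappa\|g\|^2$. This proves (C.3).

*Step 3: the Galerkin solution.* Let $g_0$ be a one-dimensional Gaussian factor of $p_0$. The one-dimensional operator $s^2\mathcal N$ is a quadratic polynomial, with bounded coefficients, in the ladder operators whose ground state is $g_0$. Hence $\|(s^2\mathcal N)^jg_0\|\le C^jj!\,\|g_0\|$. Summing the exponential series gives $\|e^{\theta\mathcal N}p_0\|\le e^{C\nu}$ for small $c$.

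Let $\mathcal L_K=\Pi_K\mathcal L\Pi_K$ and $f(t)=e^{t\mathcal L_K}\Pi_Kp_0$. By (C.3), with $c$ small and then $A$ large, for $t\le T$,

$$
\|e^{\theta\mathcal N}f(t)\|\le e^{cM},\qquad\text{and so}\qquad\|(1-\Pi_{9J})f(t)\|\le e^{-8cM}. \tag{C.4}
$$

The residual $(1-\Pi_K)\mathcal Lf(t)$ involves only components of $f(t)$ of degree above $K-3\ge9J$. By (C.2) and (C.4), its $L^1$ norm is at most $e^{-7cM}$. Applying (C.2) degree by degree gives

$$
\|(1-\Pi_K)p_0\|_1\le\sum_{k>K}\exp\big(C\sqrt{\nu s^2k}+C\nu-cs^2k\big)\le e^{-4cM}.
$$

The Fokker–Planck semigroup contracts $L^1$, and Schwartz functions lie in the domain of its generator. Duhamel's formula therefore yields $\|p_I-f(T)\|_1\le e^{-3cM}$.

*Step 4: time stepping with few projections.* Choose $q=\lceil C\sqrt M\rceil$ and $h=T/q$ so that $h\|\mathcal L_K\|\le J/6$. Define

$$
f_0=\Pi_{9J}p_0,\qquad f_{i+1}=\Pi_{9J}\sum_{j=0}^J\frac{(h\mathcal L)^j}{j!}f_i,\qquad\hat p_I=f_q . \tag{C.5}
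$$

The operator $\mathcal L$ raises the degree by at most three. So all intermediate vectors lie in $V_K$, and $\mathcal L$ may be replaced by $\mathcal L_K$ in (C.5). The Taylor remainder then has norm at most $2^{-J}$. Also, (C.3) with $c=0$ gives $\|e^{h\mathcal L_K}\|\le e^{C\kappa h}$.

By (C.4), the errors $\epsilon_i=\|f_i-f(ih)\|$ satisfy $\epsilon_0\le e^{-8cM}$ and

$$
\epsilon_{i+1}\le e^{C\kappa h}\epsilon_i+2^{-J}(e^{cM}+\epsilon_i)+e^{-8cM}.
$$

Thus $\epsilon_q\le e^{-7cM}$ for large $A$. With (C.2) and Step 3, this gives $\|\hat p_I-p_I\|_1\le e^{-2cM}\le e^{-2m}$.

*Step 5: ranks.* The rank of a function across a bond is the least number of products, each of a function of the left cells and a function of the right cells, that sum to it. We show that every vector formed in (C.5) has rank $M^{O(M^{7/8})}$ across every bond. The interpolation argument is adapted from [3].

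The vector $f_0$ has rank at most $9J+1$, as one sees by summing over the degree on the left. On $V_K$, the projection $\Pi_{9J}$ is a linear combination of the operators $\omega^{\mathcal N}$ with $\omega^{K+1}=1$. Each of these is a tensor product over the cells. So every vector in question is a linear combination of $M^{O(q)}$ words

$$
\Psi=U_q\mathcal L^{j_q}\cdots U_1\mathcal L^{j_1}f_0 ,
$$

where the $U_i$ are product operators that preserve degree, and $\sum_i j_i\le P:=qJ=O(M^{7/4})$. These words lie in a tensor product of cell spaces of dimension $M^{O(1)}$. Moving a cut by one cell therefore changes a rank by a factor of at most $M^{O(1)}$.

Let $l=\lceil M^{7/8}\rceil$. If $I$ has fewer than $l$ bonds, the rank bound is immediate. Otherwise, take $l$ consecutive bonds that include the given one. For each of them, multiply its term $\mathcal L_i=-\nabla\cdot(\beta_i\,\cdot\,)$ in $\mathcal L$ by a variable $y_i$. The word becomes a polynomial $\sum_\alpha y^\alpha\Psi_\alpha$ with at most $(P+1)^l$ terms, and $\Psi=\sum_\alpha\Psi_\alpha$.

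For each $\alpha$, choose a bond $i$ with $\alpha_i\le P/l$. By interpolation, $\Psi_\alpha$ is a linear combination of $(P+1)^{l-1}$ vectors. Each is the coefficient of $y_i^{\alpha_i}$ at fixed values of the other variables. Such a coefficient is a sum over at most $P^{\alpha_i}$ placements of $\mathcal L_i$.

For a given placement, the other letters form at most $\alpha_i+q$ runs $(\mathcal L_-+\mathcal L_+)^j$, where $\mathcal L_\pm$ act on opposite sides of bond $i$. By the binomial theorem, each run multiplies the rank across that bond by at most $P+1$. Each $\mathcal L_i$ multiplies it by $O(1)$, and the operators $U_i$ do not increase it.

Moving the cut back to the given bond costs a factor $M^{O(l)}$. Multiplying all these factors gives the rank bound

$$
M^{O(q+l+P/l)}=\exp\big(O(m^{7/8}\log m)\big).
$$

*Step 6: cost.* Carry out (C.5) exactly in tensor train form. The Hermite coefficients of the Gaussian factors of $p_0$ are explicit. The operator $\mathcal L$ is a sum of $O(m)$ product operators, and $\Pi_{9J}$ is applied by adding an index that counts the total degree. So each of the $O(P)$ operations increases the stored rank by a factor of at most $M^{O(1)}$.

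After each operation, reduce the representation to its minimal ranks. This changes nothing in the function and has a cost polynomial in the size of the representation [21]. The minimal ranks are the ranks across the bonds [20, 21], which Step 5 bounds. The total cost is therefore $\exp(O(m^{7/8}\log m))$. ∎

## References

[1] D. Aharonov and M. Ben-Or, *Fault-tolerant quantum computation with constant error rate*, SIAM J. Comput. 38 (2008).

[2] B. Applebaum, Y. Ishai and E. Kushilevitz, *Cryptography by cellular automata or how fast can complexity emerge in nature?*, Innovations in Computer Science, 2010.

[3] I. Arad, A. Kitaev, Z. Landau and U. Vazirani, *An area law and sub-exponential algorithm for 1D systems*, arXiv:1301.1162.

[4] M. Ben-Or, S. Goldwasser and A. Wigderson, *Completeness theorems for non-cryptographic fault-tolerant distributed computation*, STOC 1988.

[5] A. Blum, M. Furst, M. Kearns and R. Lipton, *Cryptographic primitives based on hard learning problems*, CRYPTO 1993.

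[6] N. Boffi and E. Vanden-Eijnden, *Probability flow solution of the Fokker–Planck equation*, Mach. Learn.: Sci. Technol. 4 (2023).

[7] L. Caha, R. Koenig and L. Paletta, *Unconditional quantum advantage with noisy planar architectures*, arXiv:2609.40050.

[8] N. Chen and A. J. Majda, *Beating the curse of dimension with accurate statistics for the Fokker–Planck equation in complex turbulent systems*, Proc. Natl. Acad. Sci. USA 114 (2017).

[9] N. Chen and A. J. Majda, *Efficient statistically accurate algorithms for the Fokker–Planck equation in large dimensions*, J. Comput. Phys. 354 (2018).

[10] N. Chen, A. J. Majda and X. T. Tong, *Rigorous analysis for efficient statistically accurate algorithms for solving Fokker–Planck equations in large dimensions*, arXiv:1709.05585.

[11] S. Chewi, A. Kalavasis, A. Mehrotra and O. Montasser, *DDPM score matching and distribution learning*, arXiv:2504.05161.

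[12] S. Dolgov, B. Khoromskij and I. Oseledets, *Fast solution of parabolic problems in the tensor train/quantized tensor train format with initial application to the Fokker–Planck equation*, SIAM J. Sci. Comput. 34 (2012).

[13] A. Duc, S. Dziembowski and S. Faust, *Unifying leakage models: from probing attacks to noisy leakage*, EUROCRYPT 2014.

[14] J. Fritz and R. L. Dobrushin, *Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction*, Comm. Math. Phys. 57 (1977).

[15] A. Gheorghiu, *Pseudoentanglement in constant depth: how trivial states can have non-trivial entanglement structure*, arXiv:2605.31448.

[16] M. B. Hastings, *Solving gapped Hamiltonians locally*, Phys. Rev. B 73 (2006).

[17] T. Kuwahara, Á. M. Alhambra and A. Anshu, *Improved thermal area law and quasi-linear time algorithm for quantum Gibbs states*, arXiv:2007.11174.

[18] E. N. Lorenz, *Predictability: a problem partly solved*, ECMWF Seminar on Predictability, 1996.

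[19] A. J. Majda, *Introduction to Turbulent Dynamical Systems in Complex Systems*, Springer, 2016.

[20] S. Holtz, T. Rohwedder and R. Schneider, *On manifolds of tensors of fixed TT-rank*, Numer. Math. 120 (2012).

[21] I. Oseledets, *Tensor-train decomposition*, SIAM J. Sci. Comput. 33 (2011).

[22] M. J. Song, *Cryptographic hardness of score estimation*, arXiv:2404.03272.

[23] X. Tang and L. Ying, *Solving high-dimensional Fokker–Planck equation with functional hierarchical tensor*, J. Comput. Phys. 511 (2024).
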